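\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\sing}{\mathrm{sing}}

\title{Virtual valuations without singularities\\ in multi-item multi-bidder auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue-maximizing Bayesian auctions of several items to additive bidders with independent, bounded types. \citet{KSTZ} obtained a transportation dual for i.i.d.\ bidders with a positive density and showed that it has a solution among vector measures, which may be singular. We prove that singularities never occur if there are at least two bidders. For every distribution of types, with or without a density, the dual is solved by an integrable field of virtual valuations. All optimal fields obey a distribution-free logarithmic tail bound, and its rate is sharp. With one bidder, singularities can be unavoidable even for a density bounded away from zero and infinity.
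\end{abstract}

\section{Introduction}

Optimal auctions of a single item are governed by one function. Values are converted to ironed virtual values, the highest positive virtual value wins, and the expected winning virtual value is the revenue \citep{Myerson}. For several items, no general formula for virtual values is known, and even their existence is an issue. Linear programming duality provides them when the set of types is finite \citep{CDW12,CDW21}. For a continuum of types, one needs a dual problem that attains its optimum.

\citet{KSTZ}, henceforth KSTZ, found a strong dual for i.i.d.\ bidders with a positive density on a cube. It is a version of the transportation problem of \citet{Beckmann}, whose unknown vector field plays the role of virtual valuations. To guarantee a solution, KSTZ enlarge the class of fields to vector measures. The singular part of such a measure lives on a set of types of probability zero. It is not the virtual value of any type, and it enters the revenue formula as an extra term. KSTZ rule it out for one item, exhibit a singular solution for one bidder and two items, and regard singularities as intrinsic to the problem.

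Our main result is that competition removes the singular part. With $B\ge2$ i.i.d.\ bidders and any number of items, there is an integrable field $c$ that certifies optimality and satisfies Myerson's formula
\[
\text{optimal revenue}=\sum_{\text{items } i}\E\Big[\max_{\text{bidders } b}c_i(x_b)\Big].
\]
Nothing is assumed about the distribution $\mu$ of types on the cube: it may have atoms or singular components, and the values for different items may be correlated. In the setting of KSTZ, \emph{every} solution of their dual is absolutely continuous. We also allow bidders to have different distributions. Then, for each item, at most one bidder can carry a singular part.

\paragraph{Tail bounds and examples.}
Existence comes from an a priori estimate that does not depend on $\mu$ or $B$. For a fixed number of items, every optimal field satisfies $\int(c_i-L)_+\dd\mu=O(1/\ln L)$. An example with two bidders and two items shows that this rate cannot be improved. In the benchmark case of uniform values, we show that optimal fields are bounded by $1$.

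\paragraph{One bidder versus several bidders.}
A singular part is the shadow price of the constraint that a bidder gets an item with probability at most one. A lone bidder can hit this constraint on a large set of types. If she faces an identical rival, the types winning with probability above $1-\delta$ have mass at most $2\delta$. We show that this is just enough to make the shadow price vanish. The rival is indispensable: we give a one-bidder problem with a positive bounded density in which all dual solutions are singular. (The example of KSTZ also has absolutely continuous solutions.) Thus the singular part can be dropped from their theorem, for all densities and all numbers of items, if and only if $B\ge2$.

\subsection*{Related literature}

The closest work is KSTZ, surveyed by \citet{Kol}. We borrow from it the form of the dual constraint and the device of treating competition as a convex production cost faced by a monopolist. For a single buyer, strong duality goes back to \citet{DDT}; see also \citet{KM}. \citet{BK} and \citet{Zhong} prove that flow duals of the monopolist's problem are attained among measures, the latter for arbitrary distributions and combinatorial preferences. \citet{MZ} establish attainment in the Rochet--Chon\'e model. In classical transportation theory, absolute continuity of optimal flows is derived from regularity of the data \citep[Chapter~4]{San}; here it comes from the feasibility constraint.

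For finite type spaces, the positive parts of the optimal virtual values of \citet{CDW21} solve our dual, so the tail bound applies to them. We are not aware of an earlier bound of this kind. Dual certificates for dominant-strategy auctions, which we do not consider, are constructed by \citet{JPW} and \citet{OM}.

The one feasibility inequality that we use is of the kind studied by \citet{Border} and \citet{HR}. Modifying a menu in a way that depends on the seller's profit from each option is a known idea; see \citet{MP}, who use discounts. Our modification uses lotteries, with weights spread over many scales as in the logarithmic cutoff of potential theory.

\section{Model}\label{sec:model}

There are $B\ge1$ bidders, indexed by $b$, and $I\ge1$ items, indexed by $i$. A bidder of type $x\in X=[0,1]^I$ gets utility $\langle q,x\rangle-\theta$ from an \emph{option} $(q,\theta)$, where $q$ is a bundle and $\theta$ is a payment. The types $x_b$ are independent, and $x_b$ has an arbitrary Borel distribution $\mu_b$ on $X$. Bidders are \emph{i.i.d.} if all $\mu_b$ equal some $\mu$.

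An \emph{allocation rule} is a family of Borel functions $P_{b,i}\colon X^B\to\R_+$ with $\sum_bP_{b,i}\le1$ for each $i$. An auction consists of an allocation rule and bounded Borel transfers $T_b\colon X^B\to\R$. Integrating out the rivals' types gives the reduced mechanism $(p_b,t_b)=(\overline P_b,\overline T_b)$ of bidder $b$.

Let $\M$ be the convex cone of bounded Borel maps $(p,t)\colon X\to\R_+^I\times\R$ that are incentive compatible and individually rational:
\begin{equation}\label{eq:IC}
u(x):=\langle p(x),x\rangle-t(x)\ \ge\ \max\big\{0,\ \langle p(y),x\rangle-t(y)\big\}\qquad\text{for all }x,y\in X.
\end{equation}
Elements of $\M$ are not required to satisfy $p_i\le 1$.

\smallskip
\noindent\textbf{Auctioneer's problem:} \emph{maximize $\sum_b\int t_b\dd\mu_b$ over auctions with $(p_b,t_b)\in\M$ for every $b$.}
\smallskip

The value of this problem is denoted by $\rev$. Individual rationality gives $\rev\le I$. By \eqref{eq:IC}, $t(0)\le0$ and $t(0)\le t(x)\le\langle p(x),x\rangle$, and replacing $t$ by $t-t(0)$ keeps a mechanism in $\M$. So we may assume that $0\le t_b\le I$, and this holds in any optimal auction.

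\section{Duality}\label{sec:duality}

\begin{definition}
A field $c\in L^1(\mu;\R_+^I)$ is \emph{admissible} if
\[
\int t\dd\mu\le\int\langle c,p\rangle\dd\mu\qquad\text{for all }(p,t)\in\M.
\]
\end{definition}

For example, $c(x)=x$ is admissible. If $\mu$ has a density, then $p=\nabla u$ almost everywhere, and admissibility is the weak form of the divergence and majorization constraints in the Beckmann problem of KSTZ.

\begin{theorem}\label{th:main}
Consider $B\ge2$ i.i.d.\ bidders, $I\ge1$ items, and any distribution $\mu$ on $X$. An optimal auction exists, and
\begin{equation}\label{eq:main}
\rev=\min_{c\text{ admissible}}\ \sum_i\E\Big[\max_bc_i(x_b)\Big],
\end{equation}
where the minimum is attained. Every minimizer satisfies
\begin{equation}\label{eq:tail}
\int(c_i-L)_+\dd\mu\le\frac{90\,I}{\ln(L/I)}\qquad\text{for all items $i$ and all }L\ge16I.
\end{equation}
\end{theorem}

We call the minimizers in \eqref{eq:main} \emph{optimal fields}. To compare with KSTZ, recall their Theorem~2. It states that, if $\mu$ has a positive density, $\rev$ equals
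\begin{equation}\label{eq:KSTZ}
B\cdot\min_{\varphi,\,\varsigma}\ \sum_i\left(\varsigma_i^\sing(X)+\int\varphi_i^*(c_i)\dd\mu+\int_0^1\varphi_i(z^{B-1})\dd z\right).
\end{equation}
Here $\varphi_i\colon\R_+\to[0,+\infty]$ are convex and non-decreasing with $\varphi_i(0)=0$, and $\varphi_i^*$ are their Legendre transforms. The non-negative measures $\varsigma_i$ have Lebesgue decompositions $\varsigma_i=c_i\mu+\varsigma_i^\sing$ and satisfy
\begin{equation}\label{eq:KSTZconstraint}
\int\big(\langle\nabla u,x\rangle-u\big)\dd\mu\le\sum_i\int\partial_iu\dd\varsigma_i
\end{equation}
for all smooth convex non-decreasing $u$ with $u(0)=0$.

\begin{corollary}\label{cor:KSTZ}
Let $B\ge2$ and let $\mu$ have a density. Then the minimum in \eqref{eq:KSTZ} is attained and equals $\rev$. Every minimizer has $\varsigma^\sing=0$ and satisfies \eqref{eq:tail}.
\end{corollary}

Theorem~\ref{th:main} and Corollary~\ref{cor:KSTZ} are proved in Appendix~\ref{app:main}. The proofs do not rely on the results of KSTZ.

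\subsection{Weak duality and complementary slackness}

We first consider a relaxed dual that covers bidders with different distributions and records only the total mass of each singular part.

\smallskip
\noindent\textbf{Relaxed dual problem:} \emph{minimize
\[
D(c,s)=\sum_i\E\Big[\max_bc_{b,i}(x_b)\Big]+\sum_{b,i}s_{b,i}
\]
over $c_b\in L^1(\mu_b;\R_+^I)$ and $s_b\in\R_+^I$ such that, for each $b$,}
\begin{equation}\label{eq:relaxed}
\int t\dd\mu_b\le\int\langle c_b,p\rangle\dd\mu_b+\sum_is_{b,i}\sup_Xp_i\qquad\text{\emph{for all} }(p,t)\in\M.
\end{equation}

For any auction in the auctioneer's problem, \eqref{eq:relaxed} and feasibility give
\begin{equation}\label{eq:weak}
\sum_b\int t_b\dd\mu_b\ \le\ \sum_i\E\Big[\sum_bc_{b,i}(x_b)P_{b,i}\Big]+\sum_{b,i}s_{b,i}\ \le\ D(c,s).
\end{equation}
A standard separation argument, given in Appendix~\ref{app:relaxed}, closes the gap.

\begin{proposition}\label{prop:relaxed}
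For any $B\ge1$ and any $\mu_1,\dots,\mu_B$, both the auctioneer's problem and the relaxed dual have solutions, and their values coincide.
\end{proposition}

Hence an auction and a pair $(c,s)$ are both optimal if and only if \eqref{eq:weak} holds with equalities, that is,
\begin{align}
\int t_b\dd\mu_b&=\int\langle c_b,p_b\rangle\dd\mu_b+\sum_is_{b,i}&&\text{for each }b,\label{eq:cs1}\\
\sum_bc_{b,i}(x_b)P_{b,i}&=\max_bc_{b,i}(x_b)&&\text{almost surely, for each }i.\label{eq:cs2}
\end{align}
Theorem~\ref{th:main} turns these conditions into a counterpart of Myerson's characterization.

\begin{corollary}[Complementary slackness]
Fix an optimal field $c$ in Theorem~\ref{th:main}. An incentive-compatible individually rational auction is optimal if and only if it almost surely maximizes the virtual surplus $\sum_{b,i}c_i(x_b)P_{b,i}$ and its revenue equals its expected virtual surplus.
\end{corollary}

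\subsection{Existence}

The substance of Theorem~\ref{th:main} is that $s=0$. This follows from the next estimate.

\begin{theorem}[A priori estimate]\label{th:estimate}
Let $B\ge2$, let $\mu_1,\dots,\mu_B$ be arbitrary, and let $(c,s)$ be any solution of the relaxed dual. For each item $i$ and each integer $N\ge1$, the inequality
\begin{equation}\label{eq:estimate}
s_{b,i}+\frac12\int\big(c_{b,i}-16^NI\big)_+\dd\mu_b\le\frac{8I}{N}
\end{equation}
holds for all bidders $b$ with at most one exception. It always holds for a bidder who has the same distribution as some other bidder.
\end{theorem}

Letting $N\to\infty$, we see that for each item at most one bidder has $s_{b,i}>0$. If every distribution is shared by at least two bidders, then $s=0$.

The idea of the proof is as follows. Charge the seller a convex cost for the virtual surplus that a bidder takes from her rivals, and call the payment minus this cost the \emph{profit} of an option. To prove $s_{b,i}=0$, we need to enforce $p_{b,i}\le1-\tau$ while losing only $o(\tau)$ in profit. The offending options are chosen by a mass $O(\tau)$ of types. Deleting these options gives only a loss of $O(\tau)$, because the displaced types may move to far less profitable ones.

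Instead, we let a type keep her option with probability $1-\tau\alpha$ and receive a second option of her choice with probability $\tau\alpha$. The rate $\alpha$ is attached to the second option. This scheme is incentive compatible however the rates are set. We let $\alpha$ grow as $2^{K\cdot\text{profit}}$. A drop of $\Delta$ in profit is then weighted by $2^{-K\Delta}$, and the expected loss becomes $O(\tau/K)$. The rates span $O(K)$ dyadic scales, so one can take $K$ of order $\ln(1/\tau)$. This is the origin of the logarithm in \eqref{eq:tail}.

\section{Examples}\label{sec:examples}

The results of this section are proved in Appendix~\ref{app:examples}.

\subsection{Two bidders: the logarithmic rate is sharp}

\begin{proposition}\label{prop:sharp}
Consider two i.i.d.\ bidders and two items. For every $L\ge e$ there is a distribution $\mu$ such that every optimal field satisfies
\[
\int(c_1-L)_+\dd\mu\ge\frac1{192\ln L}-\frac1L.
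\]
\end{proposition}

In particular, for no $r>1$ is there a distribution-free bound on the $L^r$ norms of optimal fields. In the example, a mass $1/2$ of types has no value for the first item. The seller cuts their rent by selling this item with very high probability to a tiny group of other types, which the first group would like to imitate.

\subsection{One bidder: singularities can be unavoidable}

\begin{proposition}\label{prop:one}
For $B=1$ and $I=2$, there is a density on $[0,1]^2$, bounded away from zero and infinity, for which no admissible field attains the value $\rev$. Consequently, every minimizer in \eqref{eq:KSTZ} has a non-zero singular part.
\end{proposition}

Adding a rival whose values are zero shows that the exception in Theorem~\ref{th:estimate} cannot be removed either.

\subsection{Uniform values: bounded virtual valuations}

The simulations of KSTZ concern uniformly distributed values. For them, the worst case of Proposition~\ref{prop:sharp} does not arise.

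\begin{proposition}\label{prop:uniform}
If $B\ge2$ and $\mu$ is uniform on $[0,1]^I$, then every optimal field takes values in $[0,1]^I$ almost everywhere.
\end{proposition}

We do not know whether optimal fields are bounded for every smooth positive density. Unbounded type spaces are also outside our results, since the proof of Theorem~\ref{th:estimate} uses a bound on profits.

\begin{thebibliography}{99}\small
\bibitem[Aliprantis and Border(2006)]{AB} C.~D. Aliprantis and K.~C. Border. \emph{Infinite Dimensional Analysis}. Springer, 3rd edition, 2006.
\bibitem[Beckmann(1952)]{Beckmann} M.~Beckmann. A continuous model of transportation. \emph{Econometrica}, 20:643--660, 1952.
\bibitem[Bogachev and Kolesnikov(2023)]{BK} T.~V. Bogachev and A.~V. Kolesnikov. On the monopolist problem and its dual. \emph{Mathematical Notes}, 114:147--158, 2023.
\bibitem[Border(1991)]{Border} K.~C. Border. Implementation of reduced form auctions: a geometric approach. \emph{Econometrica}, 59:1175--1187, 1991.
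\bibitem[Cai et~al.(2012)]{CDW12} Y.~Cai, C.~Daskalakis, and S.~M. Weinberg. Optimal multi-dimensional mechanism design: reducing revenue to welfare maximization. In \emph{FOCS}, 2012.
\bibitem[Cai et~al.(2021)]{CDW21} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality-based unified approach to Bayesian mechanism design. \emph{SIAM Journal on Computing}, 50(3), 2021.
\bibitem[Daskalakis et~al.(2017)]{DDT} C.~Daskalakis, A.~Deckelbaum, and C.~Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica}, 85:735--767, 2017.
\bibitem[Hart and Reny(2015)]{HR} S.~Hart and P.~J. Reny. Implementation of reduced form mechanisms: a simple approach and a new characterization. \emph{Economic Theory Bulletin}, 3:1--8, 2015.
\bibitem[Jiang et~al.(2026)]{JPW} Y.~Jiang, D.~C. Parkes, and T.~Wang. Duality for optimal multi-item, multi-bidder auction design: revenue certificates through deep learning. arXiv:2606.10112, 2026.
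\bibitem[Kleiner and Manelli(2019)]{KM} A.~Kleiner and A.~Manelli. Strong duality in monopoly pricing. \emph{Econometrica}, 87:1391--1396, 2019.
\bibitem[Kolesnikov(2023)]{Kol} A.~V. Kolesnikov. Auctions and mass transportation. arXiv:2312.08077, 2023.
\bibitem[Kolesnikov et~al.(2022)]{KSTZ} A.~V. Kolesnikov, F.~Sandomirskiy, A.~Tsyvinski, and A.~P. Zimin. Beckmann's approach to multi-item multi-bidder auctions. arXiv:2203.06837, 2022.
\bibitem[Madar\'asz and Prat(2017)]{MP} K.~Madar\'asz and A.~Prat. Sellers with misspecified models. \emph{Review of Economic Studies}, 84:790--815, 2017.
\bibitem[McCann and Zhang(2023)]{MZ} R.~J. McCann and K.~S. Zhang. A duality and free boundary approach to adverse selection. arXiv:2301.07660, 2023.
\bibitem[Myerson(1981)]{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73, 1981.
\bibitem[Okada and Mikami(2026)]{OM} G.~Okada and S.~Mikami. Revenue-optimal auctions for two additive bidders with two uniformly valued items. arXiv:2611.38727, 2026.
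\bibitem[Santambrogio(2015)]{San} F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.
\bibitem[Yosida and Hewitt(1952)]{YH} K.~Yosida and E.~Hewitt. Finitely additive measures. \emph{Transactions of the AMS}, 72:46--66, 1952.
\bibitem[Zhong(2026)]{Zhong} W.~Zhong. Bundling complements. arXiv:2607.07982, 2026.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:relaxed} (relaxed duality)}\label{app:relaxed}

We use two standard facts.
\begin{itemize}
\item If $f$ is continuous on $X\times Y$ and $Y$ is a non-empty compact metric space, then a maximizer of $f(x,\cdot)$ can be chosen as a Borel function of $x$ \citep[Theorem 18.19]{AB}.
\item A positive linear functional on $L^\infty(\mu)$ has the form $f\mapsto\int cf\dd\mu+\Lambda^\sing(f)$, where $c\ge0$ is integrable and $\Lambda^\sing$ is positive. Moreover, for each $\delta>0$ there is a set $A$ with $\mu(A)\le\delta$ and $\Lambda^\sing(\mathbf 1_{X\setminus A})=0$ \citep{YH}.
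\end{itemize}

\begin{lemma}\label{lm:extension}
A bounded Borel map $(p,t)$ with $p\ge0$ that satisfies \eqref{eq:IC} on a Borel set $X'\subset X$ extends from $X'$ to an element of $\M$. If the reduced mechanisms of an auction satisfy \eqref{eq:IC} on sets $X_b$ of full measure, then they agree on $X_b$ with those of an auction whose reduced mechanisms are in $\M$.
\end{lemma}

\begin{proof}
Let each type outside $X'$ pick a best option from the closure of $(p,t)(X')\cup\{(0,0)\}$. This proves the first claim. For the second, extend each reduced mechanism from $X_b$ in this way, and let every bidder pay her reduced payment. Keep the allocation on $\prod_bX_b$. If exactly one bidder reports outside her set $X_b$, give her the bundle she picked, which lies in $[0,1]^I$, and give nothing to the others. In the remaining cases allocate nothing. Since each rival $b'$ is in $X_{b'}$ almost surely, this auction has the required reduced mechanisms.
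\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relaxed}]
\textbf{Step 1: an optimal auction.} Take a maximizing sequence $(P^n,t^n)$ with $0\le t_b^n\le I$. The constraints are convex and the objective is linear. By weak compactness and Mazur's lemma, we may therefore assume that the sequence converges in $L^2$. Along a subsequence, the reduced mechanisms then converge almost everywhere. So the limit has revenue $\rev$ and satisfies \eqref{eq:IC} on sets of full measure. Lemma~\ref{lm:extension} gives an optimal auction.

\textbf{Step 2: a multiplier.} Let $E=\prod_bL^\infty(\mu_b;\R^I)$. Let $\mathcal K\subset E$ consist of those $k$ for which some allocation rule $P$ has $k_b\le\overline P_b$ almost everywhere for all $b$. For $z\in E$ define
\[
V(z)=\sup\Big\{\sum_b\int t_b\dd\mu_b\ :\ (p_b,t_b)\in\M\text{ for all }b,\ \ p-z\in\mathcal K\Big\}.
\]
If $p_b\le\overline P_b$ almost everywhere, we can scale $P_{b,i}$ down by a factor depending on $x_b$ to obtain equality. Hence Lemma~\ref{lm:extension} gives $V(0)=\rev$.

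The function $V$ is concave and non-decreasing, and $0\le V\le2BI$ on the ball $\|z\|_\infty\le1/B$. Therefore it has a supergradient $\Lambda=(\Lambda_{b,i})\in E^*$ at $0$, and $\Lambda$ is positive. Taking $z=p-k$ yields
\[
\sum_b\int t_b\dd\mu_b\le\rev+\Lambda(p)-\Lambda(k)\qquad\text{for all }(p_b,t_b)\in\M,\ k\in\mathcal K.
\]
As $\M$ is a cone containing zero, we conclude that $\Lambda\le\rev$ on $\mathcal K$, and that $\int t\dd\mu_b\le\sum_i\Lambda_{b,i}(p_i)$ for every $b$ and $(p,t)\in\M$.

\textbf{Step 3: a dual solution.} Decompose $\Lambda_{b,i}=c_{b,i}\mu_b+\Lambda_{b,i}^\sing$ and set $s_{b,i}=\Lambda_{b,i}^\sing(1)$. Then \eqref{eq:relaxed} holds. Choose sets $A_{b,i}$ of measure at most $\delta$ that carry $\Lambda_{b,i}^\sing$. If exactly one bidder has $x_b\in A_{b,i}$, give item $i$ to her. Otherwise give it to a bidder with the highest $c_{b,i}(x_b)$. For this rule, $\overline P_{b,i}\ge(1-\delta)^{B-1}$ on $A_{b,i}$, and so
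\[
\rev\ge\Lambda(\overline P)\ge\sum_i\E\Big[\max_bc_{b,i}(x_b)\cdot\mathbf 1\{x_{b'}\notin A_{b',i}\text{ for all }b'\}\Big]+(1-\delta)^{B-1}\sum_{b,i}s_{b,i}.
\]
Letting $\delta\to0$ gives $D(c,s)\le\rev$. The opposite inequality is \eqref{eq:weak}.
\end{proof}

\section{The a priori estimate and proofs of the main results}\label{app:main}

\subsection{Tools: competition and mixing}

\begin{lemma}[Competition]\label{lm:competition}
For any allocation rule, item $i$, and $\delta\in(0,1]$, at most one bidder has $\mu_b(p_{b,i}>1-\delta)>2\delta$.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be these masses for two bidders. The probability that the item goes to one of the two while her type is in her set is at least $(1-\delta)(a+a')$ and at most $a+a'-aa'$. Thus $aa'\le\delta(a+a')$, which fails if both $a$ and $a'$ exceed $2\delta$.
\end{proof}

The next lemma is the key step. It concerns a single bidder.

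\begin{lemma}[Mixing]\label{lm:mixing}
Let $m=(p,t)\in\M$ take values in $[0,1]^I\times[0,I]$. Let $M$ be the closure of $m(X)\cup\{(0,0)\}$, and let $w\colon M\to[-I,I]$ be continuous. Fix an item $i$ and numbers $\delta_1,\dots,\delta_{2N}\in(0,1]$ such that
\[
\delta_{k+1}\le\delta_k/2\quad(k<2N),\qquad\mu(p_i>1-\delta_k)\le2\delta_k\quad(k\le 2N).
\]
Put $\tau=\delta_{2N}$. Then there are Borel maps $\alpha\colon X\to[1,1/\tau]$ and $\hat m=(\hat p,\hat t)\colon X\to M$ such that
\begin{enumerate}
\item[\textup{(a)}] $\hat p_i\le1-1/\alpha$ everywhere;
\item[\textup{(b)}] $\tilde m=(1-\tau\alpha)\,m+\tau\alpha\,\hat m$ belongs to $\M$;
\item[\textup{(c)}] $\int\alpha\cdot\big(w(m)-w(\hat m)\big)\dd\mu\le8I/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an option $o=(q,\theta)\in M$, let $g(x,o)=u(x)-\langle q,x\rangle+\theta$ be the utility that type $x$ loses by taking $o$. This function is continuous and non-negative, and $g(x,m(x))=0$.

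Define the profit levels $w_n=-I+2In/N$ for $n=0,\dots,N$. Let $n(x)$ be the largest $n\le N-1$ with $w(m(x))\ge w_n$. Then $w(m(x))\le w_{n(x)+1}$.

\textbf{Step 1: construction.} Fix $j\in\{1,\dots,N\}$, to be chosen in Step~3. Let $Y$ be the set of pairs $(o,n)$, with $o=(q,\theta)\in M$ and $n\in\{0,\dots,N-1\}$, such that
\[
w(o)\ge w_n\qquad\text{and}\qquad q_i\le1-\delta_{j+n}.
\]
This set is compact and contains $((0,0),0)$. Let $(\hat m(x),\hat n(x))$ be a Borel minimizer of $g(x,o)/\delta_{j+n}$ over $Y$. Whenever $p_i(x)\le1-\delta_{j+n(x)}$, the pair $(m(x),n(x))$ belongs to $Y$ and gives the value zero, and we select this pair. Set $\alpha(x)=1/\delta_{j+\hat n(x)}$. Property (a) holds by the definition of $Y$.

\textbf{Step 2: incentives.} Since $\tau\alpha\le1$, the utility of type $x$ from $\tilde m(y)$ is
\begin{align*}
u(x)-\big(1-\tau\alpha(y)\big)g(x,m(y))-\tau\alpha(y)g(x,\hat m(y))
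&\le u(x)-\tau\alpha(y)g(x,\hat m(y))\\
&\le u(x)-\tau\alpha(x)g(x,\hat m(x)).
\end{align*}
The second inequality holds because $(\hat m(y),\hat n(y))\in Y$. The last expression is the utility of $x$ from $\tilde m(x)$, so $\tilde m$ is incentive compatible. Comparison with the pair $((0,0),0)$ shows that this utility is at least $(1-\tau/\delta_j)u(x)\ge0$. This proves (b).

\textbf{Step 3: the loss.} The integrand in (c) vanishes if $p_i(x)\le1-\delta_{j+n(x)}$. For other types, write $h=n(x)-\hat n(x)$. Then
\[
w(m(x))-w(\hat m(x))\le w_{n(x)+1}-w_{\hat n(x)}=\frac{2I}{N}(h+1).
\]
If $h<0$, this is non-positive. If $h\ge0$, then $\alpha(x)\le2^{-h}/\delta_{j+n(x)}$ and $(h+1)2^{-h}\le1$. In all cases,
\[
\alpha(x)\big(w(m(x))-w(\hat m(x))\big)\le\frac{2I}{N}\cdot\frac{\mathbf 1\{p_i(x)>1-\delta_{j+n(x)}\}}{\delta_{j+n(x)}}.
\]
As $j$ runs over $1,\dots,N$, the index $j+n(x)$ takes distinct values in $\{1,\dots,2N\}$. Therefore the sum over $j$ of the integrals in (c) is at most
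\[
\frac{2I}{N}\sum_{k=1}^{2N}\frac{\mu(p_i>1-\delta_k)}{\delta_k}\le8I.
\]
So (c) holds for some $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:estimate}}

\textbf{Step 1: good scales.} Fix an optimal auction and consider the $4N$ scales $1,\frac12,\dots,2^{1-4N}$. Call a scale $\delta$ \emph{good} for bidder $b$ if $\mu_b(p_{b,i}>1-\delta)\le2\delta$. By Lemma~\ref{lm:competition}, each scale is bad for at most one bidder. Hence all bidders, with at most one exception, have at least $2N$ good scales.

If $\mu_b=\mu_{b'}$ for some $b'\ne b$, average the auction with its copy in which $b$ and $b'$ are swapped. The result is optimal and has $p_b=p_{b'}$. By Lemma~\ref{lm:competition}, all scales are then good for $b$.

It remains to prove \eqref{eq:estimate} for a bidder $b$ who has good scales $\delta_1>\dots>\delta_{2N}$ in some optimal auction. We drop the index $b$ and write $m=(p,t)$ for her reduced mechanism. Note that $\tau=\delta_{2N}\ge2^{1-4N}$.

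\textbf{Step 2: the cost of competition.} For an item $l$, let $Z_l=\max_{b'\ne b}c_{b',l}(x_{b'})$ and define
\[
\gamma_l(r)=\inf\{z\ge0:\Pr(Z_l\le z)\ge r\},\qquad\varphi_l(r)=\int_0^r\gamma_l(v)\dd v,\qquad\varphi(q)=\sum_l\varphi_l(q_l).
\]
We have $\sum_l\varphi_l(1)=\sum_l\E Z_l\le D(c,s)=\rev\le I$. Thus $\varphi$ is a continuous convex function from $[0,1]^I$ to $[0,I]$, and $\gamma_l(r)\le I/(1-r)$.

By \eqref{eq:cs2}, almost surely the bidder gets item $l$ if $c_l(x)>Z_l$ and does not get it if $c_l(x)<Z_l$. So, for almost all $x$,
\[
\Pr\big(Z_l<c_l(x)\big)\le p_l(x)\le\Pr\big(Z_l\le c_l(x)\big).
\]
In terms of quantiles, this says that for $r\in(0,1)$
\begin{equation}\label{eq:quantile}
\gamma_l(r)\le c_l(x)\ \text{ if }r\le p_l(x),\qquad\gamma_l(r)\ge c_l(x)\ \text{ if }r>p_l(x).
\end{equation}
Consequently, for almost all $x$ and all $r\in[0,1]$,
\begin{equation}\label{eq:Bregman}
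\beta_l(x,r):=\varphi_l(r)-\varphi_l(p_l(x))-c_l(x)\big(r-p_l(x)\big)=\int_r^{p_l(x)}\big(c_l(x)-\gamma_l(v)\big)\dd v\ge0.
\end{equation}

\textbf{Step 3: testing the dual constraint.} Apply Lemma~\ref{lm:mixing} with the profit $w(q,\theta)=\theta-\varphi(q)\in[-I,I]$. The resulting mechanism $\tilde m=(\tilde p,\tilde t)$ has $\tilde p_l\le1$ for all $l$. By (a), it also has
\[
\tilde p_i\le(1-\tau\alpha)+\tau\alpha(1-1/\alpha)=1-\tau.
\]
Write \eqref{eq:relaxed} for $\tilde m$, subtract \eqref{eq:cs1}, and divide by $\tau$. This gives
\[
s_i+\int\alpha\cdot\big(\hat t-t-\langle c,\hat p-p\rangle\big)\dd\mu\le0.
\]
The expression in parentheses equals $w(\hat m)-w(m)+\sum_l\beta_l(x,\hat p_l)$. By (c) and \eqref{eq:Bregman},
\begin{equation}\label{eq:key}
s_i+\int\alpha(x)\,\beta_i\big(x,\hat p_i(x)\big)\dd\mu\le\frac{8I}N.
\end{equation}

\textbf{Step 4: the tail.} Let $L=16^NI$. Then $\gamma_i(1-\tau/2)\le2I/\tau\le L$. If $c_i(x)>L$, then \eqref{eq:quantile} forces $p_i(x)\ge1-\tau/2$. For such $x$, the interval $[\hat p_i,p_i]$ contains $[1-1/\alpha,\,1-\tau/2]$. The smaller interval has length at least $1/(2\alpha)$, and $\gamma_i\le L$ on it. The integrand in \eqref{eq:Bregman} is non-negative on the larger interval, so
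\[
\alpha\,\beta_i(x,\hat p_i)\ge\tfrac12\big(c_i(x)-L\big).
\]
For other $x$ we use $\beta_i\ge0$. Substituting into \eqref{eq:key} gives \eqref{eq:estimate}.\qed

\subsection{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:KSTZ}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:relaxed} gives an optimal auction and a solution $(c,s)$ of the relaxed dual. By Theorem~\ref{th:estimate} with $N\to\infty$, we have $s=0$. Hence each $c_b$ is admissible, and so is their average $\bar c$. The function $D$ is convex and invariant under permutations of the bidders. Assigning $\bar c$ to every bidder therefore gives a value of at most $\rev$. Together with \eqref{eq:weak}, this proves \eqref{eq:main}.

Any optimal field, assigned to all bidders with $s=0$, solves the relaxed dual. Apply \eqref{eq:estimate} with $N=\lfloor\log_{16}(L/I)\rfloor\ge\frac12\log_{16}(L/I)$. Since $32\ln16<90$, we obtain \eqref{eq:tail}.
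\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KSTZ}]
Let $\varsigma$ satisfy \eqref{eq:KSTZconstraint} and put $s_i=\varsigma_i^\sing(X)$. We claim that $(c,s)$ satisfies \eqref{eq:relaxed}. Given $(p,t)\in\M$, extend its utility to $\R^I$ by $u(x)=\sup_y\big(\langle p(y),x\rangle-t(y)\big)$. The mollifications $u^\varepsilon$ are smooth and convex, with $0\le\partial_iu^\varepsilon\le\sup p_i$. On $X$, we have $u^\varepsilon\to u$ uniformly and $\nabla u^\varepsilon\to p$ almost everywhere. Apply \eqref{eq:KSTZconstraint} to $u^\varepsilon-u^\varepsilon(0)$ and bound the singular terms by $s_i\sup p_i$. Letting $\varepsilon\to0$ and using $u(0)\ge0$ proves the claim.

Conversely, if $c$ is admissible, then $\varsigma=c\mu$ satisfies \eqref{eq:KSTZconstraint}, because $(\nabla u,\langle\nabla u,x\rangle-u)\in\M$ for every test function $u$.

Let $Q_i$ be the quantile function of $c_i$. By Fenchel's inequality,
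\begin{equation}\label{eq:Fenchel}
\int\varphi_i^*(c_i)\dd\mu+\int_0^1\varphi_i(z^{B-1})\dd z\ \ge\ \int_0^1Q_i(z)z^{B-1}\dd z=\frac1B\,\E\Big[\max_bc_i(x_b)\Big].
\end{equation}
Equality holds if $\varphi_i(r)=\int_0^rQ_i(v^{1/(B-1)})\dd v$ on $[0,1]$ and $\varphi_i=+\infty$ beyond. Thus the objective in \eqref{eq:KSTZ} is always at least $D(c,s)\ge\rev$, where $(c,s)$ is assigned to every bidder. It equals $\rev$ at an optimal field with these $\varphi_i$. Any minimizer therefore yields a solution of the relaxed dual, and Theorem~\ref{th:estimate} gives $s=0$ and \eqref{eq:tail}.
\end{proof}

\section{Proofs for the examples}\label{app:examples}

\subsection{Proof of Proposition~\ref{prop:sharp}}

Put $\kappa=1/(64\ln L)$, $\varepsilon=L^{-4}$, and $\sigma=\sqrt\varepsilon-\varepsilon$. Let $\mu$ have an atom of mass $1/2$ at $S=(0,1)$. Spread the remaining mass over the segment $\Gamma$ of types $a_z=(\kappa,1-z)$, $z\in[0,\frac12]$, with density $\frac12(1-z)^{-2}$ in $z$. The second value then has an equal-revenue distribution.

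\textbf{An upper bound.} Every $(p,t)\in\M$ satisfies $u(a_z)=u(a_{1/2})+\int_z^{1/2}p_2(a_v)\dd v$. By Fubini's theorem,
\[
\int_\Gamma u\dd\mu+\tfrac12u(a_0)=u(a_{1/2})+\int_\Gamma x_2\,p_2\dd\mu.
\]
Therefore
\begin{equation}\label{eq:identity}
\int t\dd\mu=\kappa\int_\Gamma p_1\dd\mu+\tfrac12p_2(S)+\tfrac12\big(u(a_0)-u(S)\big)-u(a_{1/2}).
\end{equation}
In an auction, $u(a_0)-u(S)\le\kappa$. Also, each of the sets $\Gamma$ and $\{S\}$ contains some bidder with probability $3/4$. Summing \eqref{eq:identity} over the two bidders gives $\rev\le R:=\frac34\kappa+\frac34+\kappa$.

\textbf{A nearly optimal auction.} Give item 1 to the bidder in $\Gamma$ with the lowest $z$, if there is one. Then $p_1(S)=0$ and $p_1(a_z)=1-\frac z{2(1-z)}\ge1-z$. Give item 2 to a random bidder of type $S$, if there is one, so that $p_2(S)=3/4$. If both bidders are in $\Gamma$, a bidder of type $a_z$ gets item 2 with probability $2g(z)$, where
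\[
g(z)=\tfrac18+2\kappa\ln\frac1{\max\{z,\varepsilon\}}\in\big[\tfrac18,\tfrac14\big].
\]
Thus $p_2(a_z)=g(z)$. Choose the payments so that
\[
u(a_z)=\int_z^{1/2}g(v)\dd v,\qquad u(S)=u(a_0)-\kappa+\kappa\varepsilon.
\]

We check \eqref{eq:IC} on the support. Since $g$ is non-increasing, types in $\Gamma$ do not imitate each other. They do not imitate $S$, because this yields $u(S)-\frac34z\le u(a_z)$. Using $\int_0^z(g(v)-g(z))\dd v=2\kappa(z-\varepsilon)_+$, we find that $S$ obtains from the option of $a_z$ the utility
\begin{equation}\label{eq:deviation}
u(a_0)-\kappa p_1(a_z)-2\kappa(z-\varepsilon)_+\ \le\ u(a_0)-\kappa+\kappa\big(z-2(z-\varepsilon)_+\big)\ \le\ u(S).
\end{equation}
Finally, $u(S)\ge\frac1{16}-\kappa\ge\kappa$. By Lemma~\ref{lm:extension} we obtain an auction, and by \eqref{eq:identity} its revenue is $R-\kappa\varepsilon$. Hence any optimal field $c$ satisfies
\begin{equation}\label{eq:nearopt}
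2\int\langle c,p\rangle\dd\mu\le\rev\le2\int t\dd\mu+\kappa\varepsilon.
\end{equation}

\textbf{A perturbation.} Let $A=\{a_z:z\le\sqrt\varepsilon\}$, so that $\mu(A)\le L^{-2}$. For types in $A$, raise $p_1$ by $\sigma$ and the payment by $\kappa\sigma$. Raise the payment of $S$ by $\kappa\sigma$ as well. Types in $\Gamma$ keep their utilities and still do not deviate. The utility of $S$ falls by $\kappa\sigma$ and remains non-negative. Her utility from imitating a type in $A$ falls by the same amount. For $z>\sqrt\varepsilon$, the middle expression in \eqref{eq:deviation} is already at most $u(S)-\kappa\sigma$. So the new mechanism extends to some $(\tilde p,\tilde t)\in\M$. By admissibility and \eqref{eq:nearopt},
\[
\int t\dd\mu+\frac{\kappa\sigma}2\le\int\tilde t\dd\mu\le\int\langle c,p\rangle\dd\mu+\sigma\int_Ac_1\dd\mu\le\int t\dd\mu+\frac{\kappa\varepsilon}2+\sigma\int_Ac_1\dd\mu.
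\]
Since $\varepsilon/\sigma=1/(L^2-1)\le1/6$, we get $\int_Ac_1\dd\mu\ge\kappa/3$. Thus $\int(c_1-L)_+\dd\mu\ge\kappa/3-L\mu(A)\ge\kappa/3-1/L$.\qed

\subsection{Proof of Proposition~\ref{prop:one}}

Here a type is written as $(x,y)$. We leave the density $\rho$ unnormalized, since a constant factor scales the primal and the dual alike. Let $h=\frac{17}{20}$ and $\lambda(x)=\frac32-x$. Let $\Delta$ be the triangle $\{x+\frac9{10}y<\frac{18}{25}\}$. Define $\rho$ and a field $c$ as follows, where the last four rows refer to points outside $\Delta$:
\[
\begin{array}{c|c|c}
\text{region}&\rho&c\\\hline
\Delta&1&(0,0)\\
y<1/20&400&(3x-2,\,0)\\
1/20<y<h&y^{-2}&(x,\,0)\\
h<y<9/10&\lambda(x)\,y^{-2}&(x,\,0)\\
y>9/10&100\,\lambda(x)/9&(x,\,2y-1)
\end{array}
\]
In the second row $x\ge0.675$, so $c\ge0$ everywhere.

\textbf{The optimal mechanism.} Consider the flow $J=\rho\cdot((x,y)-c)$. The following facts are checked directly.
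\begin{itemize}
\item $\operatorname{div}J+\rho$ equals $3$ in $\Delta$ and $0$ in the other four regions.
\item The normal component of $J$ vanishes on $\partial X$. It is continuous across $y=\frac1{20}$ and $y=\frac9{10}$.
\item On the hypotenuse of $\Delta$, the product $\langle J,(1,\frac9{10})\rangle$ equals $\frac{18}{25}$ from the inside and exceeds $1$ from the outside.
\item On $y=h$, the value of $J_2$ from below minus its value from above is $(x-\frac12)/h$.
\end{itemize}
Let $R(v)=\int(xv_x+yv_y-v)\rho$ be the revenue corresponding to a Lipschitz utility function $v$. Apply the Gauss formula in each region and integrate by parts along $y=h$. This gives
\begin{equation}\label{eq:certificate}
R(v)=\int\langle c,\nabla v\rangle\rho+\frac1{2h}\int_0^1x(1-x)\,v_x(x,h)\dd x-\int v\dd\nu,
\end{equation}
where $\nu$ is a non-negative measure on the closure of $\Delta$. So every feasible mechanism has revenue at most $\int(c_1+c_2)\rho+\frac1{12h}$.

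Define $U$ by $U(0)=0$ and $U'(y)=\min\{1,\max\{\frac9{10},\,y+\frac1{10}\}\}$. The convex function $u=(x+U(y)-\frac{18}{25})_+$ vanishes on $\Delta$. It has $u_x=1$ outside $\Delta$ and $u_y=1$ for $y>\frac9{10}$. Hence it attains the bound, and $R(u)=\rev$.

\textbf{No optimal field.} Suppose that an admissible field $c'$ has $\int(c_1'+c_2')\rho=\rev$. Then $R(u)=\int\langle c',\nabla u\rangle\rho$. Moreover, $c_2'=0$ almost everywhere in the strip $|y-h|<\frac1{20}$, where $u_y<1$.

Let $\ell$ be the affine function tangent to $u$ along $y=h$. For $0<\tau<\frac1{800}$, put $v=\max\{u,\ell+\tau x\}$. This is the utility function of a mechanism in $\M$, and
\[
v-u=\big(\tau x-\tfrac12(y-h)^2\big)_+
\]
is supported in the strip. By \eqref{eq:certificate}, $R(v)-R(u)\ge\tau/(12h)$. On the other hand, admissibility of $c'$ gives
\[
R(v)-R(u)\le\int\langle c',\nabla v-\nabla u\rangle\rho\le\tau\int_{|y-h|\le\sqrt{2\tau}}c_1'\,\rho=o(\tau).
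\]
This is a contradiction.

Finally, \eqref{eq:certificate} shows that the minimum in \eqref{eq:KSTZ} is at most $\rev$: add the line measure to $c\mu$, and let $\varphi_i$ be $0$ on $[0,1]$ and $+\infty$ beyond. The first paragraph of the proof of Corollary~\ref{cor:KSTZ} and inequality \eqref{eq:Fenchel} are also valid for $B=1$. So a minimizer without a singular part would be an admissible field attaining $\rev$.\qed

\subsection{Proof of Proposition~\ref{prop:uniform}}

Fix an optimal field $c$ and a symmetric optimal auction with reduced mechanism $(p,t)$ and utility $u$. Define $\gamma_l$ and $\varphi$ as in the proof of Theorem~\ref{th:estimate}. By admissibility, \eqref{eq:cs1}, and \eqref{eq:Bregman}, $u$ maximizes
\[
\mathcal L(v)=\int_X\big(\langle\nabla v,x\rangle-v-\varphi(\nabla v)\big)\dd x
\]
over convex $v\ge0$ with $\nabla v\in[0,1]^I$.

Suppose that $a=\mu(c_1>1)>0$; the other items are treated in the same way. By \eqref{eq:cs2}, the mean of $p_1$ over $\{c_1>1\}$ is
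\[
\frac{1-(1-a)^B}{Ba}>(1-a)^{B-1}=\Pr(Z_1\le1).
\]
So there is $r<1$ with $\gamma_1(r)>1$ and $\mu(p_1>r)>0$. We will improve on $u$ by ironing it along the first coordinate, in a way that preserves joint convexity.

Write $x=(y,x')$ and $f(y,x')=u(y,x')-ry$. The mean of $f(\cdot,x')$ over $[k,1]$ is
\[
F(k,x')=\int_0^1f\big(k+\sigma(1-k),x'\big)\dd\sigma.
\]
This function is jointly convex. Hence $W(x')=\min_{k\in[0,1]}F(k,x')$ is convex, and so is the non-negative function
\[
v(y,x')=ry+\max\Big\{\min_{z\in[0,y]}f(z,x'),\ W(x')\Big\}.
\]

Fix $x'$, omit it from the notation, and let $k$ minimize $F$. If $k=1$, then $f$ is non-increasing and $v=u$ on this line. Let $k<1$. The first-order condition gives $f(k)\le W$, with equality if $k>0$. In the latter case, convexity implies that $f$ is non-increasing on $[0,k]$. Therefore $v=u$ for $y<k$ and $v=ry+W$ for $y\ge k$. In particular, $u$ and $v$ have the same integral over the line.

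The function $F(k,\cdot)$ touches $W$ from above at $x'$. So, for almost all $x'$, the gradient $\nabla W(x')$ is the mean of $\nabla_{x'}u$ over $[k,1]$. It follows that $\nabla v\in[0,1]^I$. By Jensen's inequality, it also follows that the terms of $\mathcal L$ involving the items $l\ne1$ do not decrease on the line when $u$ is replaced by $v$. The terms involving item 1 increase by at least
\[
\int_k^1\big(\gamma_1(r)-y\big)f'(y)\dd y=\gamma_1(r)\big(f(1)-f(k)\big)-\big(f(1)-W\big)\ge\big(\gamma_1(r)-1\big)\big(f(1)-W\big).
\]
We always have $f(1)\ge W$, and the inequality is strict on lines where $\partial_1u>r$ somewhere. These lines have positive measure. Thus $\mathcal L(v)>\mathcal L(u)$, a contradiction.\qed

\end{document}
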